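\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Partition Pairing Theorems by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Andrews and Ghosh Dastidar that the pairing index of a partition is equidistributed with the number of parts. The same proof gives their joint refinement by even and odd parts. It consists of conjugating a Young diagram and cancelling a common factor from two generating functions, neither of which has to be evaluated. Repeating the argument with a bounded number of columns gives the pairing index--width theorem. Finally, we show that it also yields the extension by Niu and Shi to groups of $k$ equal parts, without the Stockhofe--Keith correspondence.
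\end{abstract}

\section{Introduction}

Let $\lambda$ be a partition, and remove two equal parts from it as long as this is possible. The removed parts are called \emph{paired}. The remaining, \emph{unpaired}, parts form a partition $\delta$ into distinct parts. We write $r(\lambda)$ for the largest paired part, or $0$ if there is none, and we put
\[
 s(\lambda)=\delta_1-\delta_2+\delta_3-\cdots,
 \qquad
 T(\lambda)=r(\lambda)+s(\lambda).
\]
The number $T(\lambda)$ is the \emph{pairing index} of Andrews and Ghosh Dastidar~\cite{AGD}. Their \emph{pairing width} $W(\lambda)$ is the maximum of two quantities. One is the \emph{pair span}, the number of paired parts. The other is the \emph{residual span}, which equals $2(\delta_1-s(\lambda))+1$ if $\delta\neq\varnothing$ and $0$ if $\delta=\varnothing$.

For a partition $\mu$, we write $\ell(\mu)$, $e(\mu)$ and $o(\mu)$ for its numbers of parts, even parts and odd parts, and $\mu_1$ for its largest part, with $\varnothing_1=0$. The main theorem of~\cite{AGD} and its two refinements are the equidistributions
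\[
 T\sim\ell,
 \qquad
 (r,s)\sim(e,o),
 \qquad
 (T,W)\sim(\ell,\mu_1)
\]
on the partitions of each integer~\cite[Theorems 2.1, 2.3 and 2.6]{AGD}. We prove all three in Section~\ref{sec:pairing}.

We know of two earlier proofs. In~\cite{AGD}, the first two statements come from checking that a double sum of Gaussian polynomials satisfies a recurrence with four cases, and then taking a limit. The third comes from a separate enumeration by gaps, the $q$-Vandermonde identity and the $q$-binomial theorem. Niu and Shi~\cite{NiuShi} prove all three by a bijection. They conjugate the paired parts and pass the unpaired parts through the Stockhofe--Keith correspondence, a three-stage algorithm analyzed in~\cite{XiongKeith,FuTangYee}. Sylvester's bijection, with the refinements found by Bessenrodt~\cite{Bessenrodt}, can serve the same purpose, and it is used in this way in closely related work of Chen, Yee and Zhu~\cite{ChenYeeZhu}.

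In both proofs the effort goes into analyzing the unpaired parts. We avoid this analysis. The statistic $s(\lambda)$ is the number of odd columns of the \emph{whole} diagram of $\lambda$, so conjugation already proves $s\sim o$. The paired parts and the even parts contribute the same factor to the two sides of this statement, and cancelling that factor proves $(r,s)\sim(e,o)$.

The ingredients are classical. Boulet~\cite{Boulet} passes from unrestricted to distinct partitions by dividing out pairs of rows. Berkovich and Uncu~\cite{BerkovichUncu} use the extraction of pairs with a bound on the largest part, and they also note that conjugation turns alternating sums into numbers of odd parts. Our Lemma~\ref{lem:bounded} is a form of the Sylvester--Bessenrodt theorem and appears in~\cite[Section~5]{BerkovichUncu}, in connection with Rogers--Szeg\H{o} polynomials. The double count by which we prove it follows the pattern of the classical proof of MacMahon's theorem on the major index~\cite[Section~3.4]{Andrews}, a theorem which Niu and Shi quote for their finite formulas. Our contribution is to show that this cancellation suffices for the pairing theorems. No result from the works cited is assumed.

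In Section~\ref{sec:k} we apply the same double count to groups of $k$ equal parts and recover the equidistribution theorem of Niu and Shi, width included. Unlike their proof, ours does not exhibit a bijection.

\section{The pairing theorems}\label{sec:pairing}

\begin{theorem}[First Partition Pairing Theorem]\label{thm:first}
Let $n,a\geq0$. Among the partitions of $n$, as many have pairing index $a$ as have exactly $a$ parts.
\end{theorem}

We begin with two observations about Young diagrams. We write $\lambda'$ for the conjugate of $\lambda$, whose parts are the column lengths of $\lambda$. We let $\varepsilon$ be the conjugate of the partition formed by all the paired parts of $\lambda$.

\begin{lemma}\label{lem:columns}
\textup{(i)} The map $\lambda\mapsto(\varepsilon,\delta)$ is a bijection from all partitions to pairs consisting of a partition into even parts and a partition into distinct parts. We have $|\lambda|=|\varepsilon|+|\delta|$ and $r(\lambda)=\ell(\varepsilon)$, and the pair span of $\lambda$ is $\varepsilon_1$.

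\textup{(ii)} We have $s(\lambda)=s(\delta)=o(\lambda')$.
\end{lemma}

\begin{proof}
(i) Each multiplicity is uniquely an even number plus $0$ or $1$. A partition has only even multiplicities exactly when all its columns have even length, and conjugation exchanges the largest part with the number of parts.

(ii) The diagram of $\delta$ has $\delta_i-\delta_{i+1}$ columns of length $i$, so $s(\delta)$ is its number of odd columns. Restoring a pair $j,j$ adds $2$ to the length of each of the first $j$ columns and changes no parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We consider the formal power series
\[
 E(y)=\sum_{\varepsilon}y^{\ell(\varepsilon)}q^{|\varepsilon|},
 \qquad
 D(z)=\sum_{\delta}z^{s(\delta)}q^{|\delta|},
 \qquad
 O(z)=\sum_{\omega}z^{\ell(\omega)}q^{|\omega|},
\]
summed over partitions into even, distinct and odd parts, respectively. Splitting $\lambda$ as in Lemma~\ref{lem:columns}(i), and splitting $\mu$ into its even and odd parts, we obtain
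\begin{equation}\label{eq:two}
 \sum_{\lambda}y^{r(\lambda)}z^{s(\lambda)}q^{|\lambda|}=E(y)D(z),
 \qquad
 \sum_{\mu}y^{e(\mu)}z^{o(\mu)}q^{|\mu|}=E(y)O(z).
\end{equation}
At $y=1$ the two left-hand sides agree, by Lemma~\ref{lem:columns}(ii) with $\mu=\lambda'$. Since $E(1)$ has constant term $1$, we may cancel it, and so $D(z)=O(z)$. Hence the two series in \eqref{eq:two} agree for all $y$ and $z$. Setting $y=z$ proves the theorem.
\end{proof}

The first refinement has been proved along the way.

\begin{theorem}[Joint Pairing Theorem]\label{thm:joint}
Let $n,a,t\geq0$. Among the partitions of $n$, as many satisfy $r(\lambda)=a$ and $s(\lambda)=t$ as have $a$ even parts and $t$ odd parts.
\end{theorem}

\begin{proof}
We take the coefficient of $y^az^tq^n$ in the two equal series \eqref{eq:two}.
\end{proof}

To include the width, we make the same comparison with a bounded number of columns. We put $(Q)_N=(1-Q)(1-Q^2)\cdots(1-Q^N)$. Thus $1/(Q)_N$ generates the partitions with parts at most $N$ and, by conjugation, those with at most $N$ parts. We also recall that the partitions with at most $t$ parts, each at most $h$, have generating function
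\begin{equation}\label{eq:box}
 G_{t,h}(Q)=\frac{(Q)_{t+h}}{(Q)_t\,(Q)_h}.
\end{equation}
This is~\cite[Theorem~3.1]{Andrews}. It holds because both sides equal $1$ when $th=0$, and otherwise both satisfy $G_{t,h}=G_{t,h-1}+Q^hG_{t-1,h}$; for the partitions, the two terms correspond to the absence or presence of a part $h$.

\begin{lemma}\label{lem:bounded}
Let $n,t,h\geq0$. The partitions of $n$ into distinct parts with alternating sum $t$ and residual span at most $2h+1$ are equinumerous with the partitions of $n$ into $t$ odd parts, each at most $2h+1$.
\end{lemma}

\begin{proof}
We put $Q=q^2$ and let $D_{t,h}$ be the generating function of the first family. When $s(\delta)=t$, the bound on the residual span says exactly that $\delta_1\leq t+h$.

We count the partitions $\lambda$ with $s(\lambda)=t$ and $\lambda_1\leq t+h$ in two ways. Read by rows, $\lambda$ consists of a partition $\delta$ from the first family and arbitrary pairs $j,j$ with $j\leq t+h$. Read by columns, it consists of $t$ odd columns and at most $h$ even columns, of arbitrary lengths, by Lemma~\ref{lem:columns}(ii). Therefore
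\begin{equation}\label{eq:double}
 \frac{D_{t,h}}{(Q)_{t+h}}=\frac{q^t}{(Q)_t}\cdot\frac{1}{(Q)_h}.
\end{equation}
Thus $D_{t,h}=q^tG_{t,h}(Q)$. This is the generating function of the second family, as we see by writing its parts as $2\nu_i+1$ with $h\geq\nu_1\geq\cdots\geq\nu_t\geq0$.
\end{proof}

For example, when $t=h=2$ the two families are
\[
 (2),\ (3,1),\ (4,2),\ (3,2,1),\ (4,3,1),\ (4,3,2,1)
\]
and
\[
 (1,1),\ (3,1),\ (3,3),\ (5,1),\ (5,3),\ (5,5).
\]
In each list the sizes are $2,4,6,6,8,10$.

\begin{theorem}[Pairing index--width theorem]\label{thm:width}
On the partitions of any $n\geq0$, the triple $(r(\lambda),s(\lambda),W(\lambda))$ is equidistributed with $(e(\mu),o(\mu),\mu_1)$. In particular, $(T(\lambda),W(\lambda))$ is equidistributed with $(\ell(\mu),\mu_1)$.
\end{theorem}

\begin{proof}
It suffices to show, for each $B\geq0$, that $(r,s)$ on the partitions with $W(\lambda)\leq B$ is equidistributed with $(e,o)$ on those with $\mu_1\leq B$. The theorem then follows by taking differences in $B$. For $B=0$ only the empty partition occurs.

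For $B\geq1$, we let $2h+1$ be the largest odd number not exceeding $B$. By Lemma~\ref{lem:columns}, a partition with $W(\lambda)\leq B$ is the same as a pair $(\varepsilon,\delta)$ in which $\varepsilon_1\leq B$ and $\delta$ has residual span at most $2h+1$. By Lemma~\ref{lem:bounded}, the count is unchanged if we replace $\delta$ by a partition $\omega$ of the same size into $s(\delta)$ odd parts, each at most $B$. The union $\mu$ of $\varepsilon$ and $\omega$ is then an arbitrary partition with $\mu_1\leq B$, and it has $r(\lambda)$ even parts and $s(\lambda)$ odd parts.
\end{proof}

\begin{remark}[The finite generating function]
The finite formula on which the original proof rests~\cite[Lemma~2.2]{AGD} is also a consequence of \eqref{eq:double}. The condition $\lambda_1\leq N$ means that $\ell(\varepsilon)\leq N$ and $\delta_1\leq N$. Hence, with $Q=q^2$,
\[
 \sum_{\lambda_1\leq N}y^{r(\lambda)}z^{s(\lambda)}q^{|\lambda|}
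 =\sum_{m=0}^{N}\frac{y^mQ^m}{(Q)_m}\,
  \sum_{t=0}^{N}z^tq^t\,G_{t,N-t}(Q).
\]
\end{remark}

\section{Groups of $k$ equal parts}\label{sec:k}

The preceding section is complete in itself. We now show that its double count needs little change when pairs are replaced by groups of $k\geq2$ equal parts. The statistics below are those of Niu and Shi~\cite{NiuShi}.

We remove groups of $k$ equal parts from $\lambda$ until a partition $\delta$ with all multiplicities less than $k$ remains. We let $r_k(\lambda)$ be the largest removed part, or $0$ if there is none, and $P_k(\lambda)$ the number of removed parts. The \emph{residue word} of a partition lists the nonzero residues modulo $k$ of its parts, taken from largest part to smallest, as letters in $\{1,\ldots,k-1\}$.

We let $v=v_1\cdots v_t$ be the residue word of $\delta'$, and $\operatorname{asc}(v)$ the number of indices $i$ with $v_i<v_{i+1}$. The last column of a nonempty $\delta$ has length less than $k$, so $t=0$ only when $\delta=\varnothing$. We put $R_k(\varnothing)=0$ and otherwise
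\[
 R_k(\delta)=v_1+k\operatorname{asc}(v)+k(\delta_1-t).
\]
The $k$-pairing index and width are
\[
 T_k(\lambda)=r_k(\lambda)+t,
 \qquad
 W_k(\lambda)=\max\{P_k(\lambda),R_k(\delta)\}.
\]

\begin{theorem}[$k$-pairing theorem of Niu and Shi]\label{thm:k}
Let $n,a,b\geq0$, and fix a word $v$. The partitions $\lambda$ of $n$ for which $r_k(\lambda)=a$, $W_k(\lambda)=b$ and $\delta'$ has residue word $v$ are equinumerous with the partitions of $n$ having $a$ parts divisible by $k$, largest part $b$ and residue word $v$. In particular, $(T_k,W_k)$ is equidistributed with $(\ell(\mu),\mu_1)$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{lem:columns}(i), the removed parts conjugate to an arbitrary partition into multiples of $k$, having $r_k(\lambda)$ parts and largest part $P_k(\lambda)$. It therefore suffices to show that $(|\delta|,R_k(\delta))$, for $\delta'$ with residue word $v$, is equidistributed with $(|\omega|,\omega_1)$, where $\omega$ runs over the partitions with residue word $v$ and no part divisible by $k$. This is clear for the empty word, so we assume that $v$ has length $t\geq1$.

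We write $\omega_j=v_j+kc_j$ with $c_j\geq0$. The condition $\omega_j\geq\omega_{j+1}$ says that $c_j\geq c_{j+1}$, with strict inequality when $v_j<v_{j+1}$. Hence the partitions $\omega$ are exactly those of the form $\omega_j=\beta_j+k\nu_j$, where
\[
 \beta_j=v_j+k\cdot\#\{i:j\leq i<t,\ v_i<v_{i+1}\},
 \qquad
 \nu_1\geq\cdots\geq\nu_t\geq0.
\]
In this notation,
\begin{equation}\label{eq:spans}
 R_k(\delta)=\beta_1+k(\delta_1-t),
 \qquad
 \omega_1=\beta_1+k\nu_1.
\end{equation}

We put $Q=q^k$ and, for $h\geq0$, let $D_{v,h}$ generate those $\delta$ under consideration that have $\delta_1-t\leq h$. Restoring a group of $k$ equal parts changes no column length modulo $k$, so $\lambda'$ and $\delta'$ have the same residue word. We count the partitions $\lambda$ with $\lambda_1\leq t+h$ for which this word is $v$. By rows, $\lambda$ consists of such a $\delta$ and arbitrary groups of $k$ equal parts of size at most $t+h$. By columns, it consists of a partition $\omega$ and at most $h$ multiples of $k$. Thus
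\[
 \frac{D_{v,h}}{(Q)_{t+h}}=\frac{q^{|\beta|}}{(Q)_t}\cdot\frac1{(Q)_h}.
\]
By \eqref{eq:box}, $D_{v,h}=q^{|\beta|}G_{t,h}(Q)$, which generates the partitions $\omega$ with $\nu_1\leq h$. So the nonnegative statistics $\delta_1-t$ and $\nu_1$ are equidistributed for each size, and \eqref{eq:spans} completes the proof.
\end{proof}

\end{document}
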